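\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Uniqueness, asymptotics and real poles for solutions\\ of the thirty fourth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Its, Kuijlaars and \"Ostensson found the behavior as $s\to\pm\infty$ of the solution $u_\alpha(s)$, $\alpha>-1/2$, of the Painlev\'e XXXIV equation that describes a root singularity at the soft edge of a random matrix ensemble. They conjectured that the behavior at $-\infty$ determines $u_\alpha$. We prove this among all complex solutions, with the error term relaxed to $o(|s|^{-1/2})$, which is optimal. The same condition defines a solution for every complex $\alpha$. We obtain its complete expansion at $-\infty$ and show that the formula at $+\infty$ holds precisely when $\alpha\neq-1/2,-3/2,\ldots$. We then count the real poles of every real solution of the equation. Their number is finite if and only if the Stokes multipliers satisfy $b_1\ge0$ and $|b_2|\le1$, and it is then either zero or the integer nearest to $|\alpha|$. For $\alpha\geq1/2$ it follows that $u_\alpha$ is the only real solution without real poles whose integral converges at $-\infty$.
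\end{abstract}

\section{Introduction and statement of results}

For $\alpha>-1/2$ and a real analytic confining potential $V$, the measure
\[
 Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}\,dM
\]
on $n\times n$ Hermitian matrices has a critical regime in which a soft edge of the spectrum meets the origin. Its, Kuijlaars and \"Ostensson \cite{IKO1} proved that the local eigenvalue correlations in this regime are governed by one particular solution $u_\alpha$ of the Painlev\'e XXXIV equation
\begin{equation}\label{P34}
 u''=4u^2+2su+\frac{(u')^2-(2\alpha)^2}{2u}.
\end{equation}
In \cite{IKO2} they determined its behavior as $s\to\pm\infty$, and they conjectured that no other solution has the same behavior at $-\infty$. In this paper we prove the conjecture, find the exact set of complex $\alpha$ for which their asymptotic formulas hold, and count the real poles of all real solutions.

By a solution we mean a meromorphic function on $\C$ that satisfies \eqref{P34} after multiplication by $2u$. Every local solution extends to such a function. A solution is called real if it is real on the real axis. Note that the equation depends only on $\alpha^2$.

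\subsection{The model RH problem}

Let $\Sigma_1,\ldots,\Sigma_4$ be the rays from the origin with arguments $0$, $2\pi/3$, $\pi$, $-2\pi/3$, all oriented from left to right. Let $\Omega_1,\ldots,\Omega_4$ be the sectors between them, numbered counterclockwise from $\Sigma_1$. We write
\[
 \theta(z,s)=\tfrac23z^{3/2}+sz^{1/2},\qquad \sigma_3=\diag(1,-1),\qquad
 M_0=\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix}.
\]
The model Riemann-Hilbert (RH) problem is the following.

\paragraph{Riemann-Hilbert problem for $\Psi$}
\begin{enumerate}
\item[(a)] $\Psi:\C\setminus\bigcup_j\Sigma_j\to\C^{2\times2}$ is analytic.
\item[(b)] On $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ the jump matrix $\Psi_-^{-1}\Psi_+$ equals, respectively,
\[
 \begin{pmatrix}1&b_1\\0&1\end{pmatrix},\quad
 \begin{pmatrix}1&0\\b_2&1\end{pmatrix},\quad
 \begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 \begin{pmatrix}1&0\\b_4&1\end{pmatrix}.
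\]
\item[(c)] $\Psi(z)=z^{-\sigma_3/4}M_0\,(I+O(z^{-1/2}))\,e^{-\theta\sigma_3}$ as $z\to\infty$.
\item[(d)] As $z\to0$, the first column of $\Psi$ is $O(|z|^\alpha)$ in $\Omega_1\cup\Omega_4$, and $\Psi(z)=O(|z|^{-|\alpha|})$ in all sectors. If $\alpha=0$, the last bound is replaced by $O(\log|z|)$.
\end{enumerate}

The next theorem collects the known results. The case $b=1$ is due to \cite{IKO1,IKO2}. The other cases are treated in the appendix of \cite{IKO2} and by Wu, Xu and Zhao \cite[Theorem 2 and Section 2]{WXZ}, who also allow non-real $b$.

\begin{theorem}[\cite{IKO1,IKO2,WXZ}]\label{known}
Let $\alpha>-1/2$, $b\ge0$ and $(b_1,b_2,b_4)=(b,e^{2\pi i\alpha},e^{-2\pi i\alpha})$. For every real $s$ the model RH problem has a solution, unique up to a constant unipotent lower triangular factor on the left. The function
\begin{equation}\label{udef}
 u_\alpha(s;b)=i\lim_{z\to0}\big[z\,(\partial_z\Psi)\Psi^{-1}\big]_{12}
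\end{equation}
is a real solution of \eqref{P34} without real poles, and
\begin{equation}\label{plus}
 u_\alpha(s;b)=\frac{\alpha}{\sqrt s}+O(s^{-2})\qquad\text{as }s\to+\infty .
\end{equation}
As $s\to-\infty$ one has $u_\alpha(s;0)\sim-s/2$, while for $b>0$
\begin{equation}\label{minusb}
 u_\alpha(s;b)=\frac{\beta+\sqrt{\alpha^2+\beta^2}\,\cos\big(\frac43(-s)^{3/2}-3\beta\log(-s)+\chi\big)}{\sqrt{-s}}+O(s^{-2}),
\end{equation}
where $\beta=-\frac1{2\pi}\log b$ and $\chi$ is an explicit real constant. In particular $u_\alpha=u_\alpha(\cdot\,;1)$ satisfies
\begin{equation}\label{minus}
 u_\alpha(s)=\frac{\alpha\cos\vartheta}{\sqrt{-s}}+O(s^{-2}),\qquad \vartheta=\tfrac43(-s)^{3/2}-\pi\alpha .
\end{equation}
\end{theorem}

\subsection{Main result}

Put $\mathcal E=\{-\frac12,-\frac32,-\frac52,\ldots\}$.

\begin{theorem}\label{main}
Let $\alpha\in\C$, and let $\vartheta$ be as in \eqref{minus}.
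\begin{enumerate}
\item[\rm(a)] Equation \eqref{P34} has exactly one solution $U_\alpha$ such that
\begin{equation}\label{cond}
 U_\alpha(s)=\frac{\alpha\cos\vartheta}{\sqrt{-s}}+o(|s|^{-1/2})\qquad\text{as }s\to-\infty .
\end{equation}
If $\alpha>-1/2$, then $U_\alpha=u_\alpha$. There are polynomials $T_n$, independent of $\alpha$, such that
\begin{equation}\label{expansion}
 U_\alpha(s)\sim\sum_{n\ge0}\frac{T_n(\alpha\cos\vartheta,\alpha\sin\vartheta)}{(-s)^{(3n+1)/2}}\qquad\text{as }s\to-\infty .
\end{equation}
The first two coefficients are $\alpha\cos\vartheta$ and
\begin{equation}\label{T1}
 \frac{\alpha^2}{2}-\frac{\alpha^2}{4}\cos2\vartheta+\Big(\frac{5\alpha}{24}-\frac{3\alpha^3}{4}\Big)\sin\vartheta .
\end{equation}
\item[\rm(b)] The formula
\begin{equation}\label{Uplus}
 U_\alpha(s)=\frac{\alpha}{\sqrt s}+O(s^{-2})\qquad\text{as }s\to+\infty
\end{equation}
holds if and only if $\alpha\notin\mathcal E$. If $\alpha\in\mathcal E$, then $U_\alpha=u_{-\alpha}$.
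\item[\rm(c)] If $\alpha$ is real, then $U_\alpha$ is real. It has no real poles if $\alpha>-1/2$ or $\alpha\in\mathcal E$. For every other real $\alpha$ it has exactly $\lfloor|\alpha|+\frac12\rfloor$ real poles.
\end{enumerate}
\end{theorem}

Part (a) settles the conjecture of \cite{IKO2}. The appendix of that paper verifies it within the family $u_\alpha(\cdot\,;b)$, and sketches an argument for real solutions that relies on Kapaev's formulas for Painlev\'e II \cite{Kap1}. Our proof applies to all solutions and works directly with the differential equation. It also shows that \eqref{minusb} characterizes $u_\alpha(\cdot\,;b)$ for each $b>0$. The error term in \eqref{cond} cannot be replaced by $\varepsilon|s|^{-1/2}$ for any $\varepsilon>0$ (Section \ref{concla}). By \eqref{T1}, the error term in \eqref{minus} is sharp unless $\alpha=0$.

The later work \cite{BS,DXZ,WXZ} on this family of solutions is confined to $\alpha>-1/2$. The characterizations given in \cite{IKO1,WXZ} use the asymptotics in a complex sector about the positive axis. The solutions that behave like $\alpha/\sqrt s$ belong to the tronqu\'ee families of Painlev\'e II, for which we refer to \cite[Chapter 11]{FIKN}.

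\subsection{Real poles of the general real solution}

Through its Lax pair, every solution of \eqref{P34} gives rise to a matrix function with the properties (a)--(c) above. The constants $b_1,b_2,b_4$ are its Stokes multipliers (see Section \ref{lax}). For a real solution, $\alpha^2$ and $b_1$ are real, $b_4=\bar b_2$, and
\begin{equation}\label{cyclic}
 b_1(1-|b_2|^2)=2(\cos2\pi\alpha-\Re b_2).
\end{equation}
We may therefore take $\alpha\geq0$ or $\alpha\in i\R$. Let $\N(u)$ be the number of distinct real poles of $u$.

\begin{theorem}\label{poles}
Let $u$ be a real solution of \eqref{P34}, where $\alpha\ge0$ or $\alpha\in i\R$.
\begin{enumerate}
\item[\rm(a)] If $b_1<0$, the real poles of $u$ accumulate at $-\infty$. If $|b_2|>1$, they accumulate at $+\infty$.
\item[\rm(b)] Suppose that $b_1\ge0$ and $|b_2|\le1$. If $\alpha^2<1/4$, then $\N(u)=0$. If $\alpha\ge1/2$, then either $u=u_\alpha(\cdot\,;b_1)$ and $\N(u)=0$, or else
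\[
 \N(u)=\lfloor\alpha+\tfrac12\rfloor .
\]
The second case does not occur when $\alpha\in\frac12+\Z$.
\end{enumerate}
In particular, $\N(u)$ is finite if and only if $b_1\ge0$ and $|b_2|\le1$.
\end{theorem}

This gives a second characterization of $u_\alpha$, which prescribes no asymptotic formula.

\begin{corollary}\label{cor}
Let $\alpha\ge1/2$. The real solutions of \eqref{P34} without real poles are exactly the functions $u_\alpha(\cdot\,;b)$, $b\ge0$. Among them, $u_\alpha$ is the only one for which the improper integral $\int_{-\infty}^0u(s)\,ds$ converges.
\end{corollary}

Both statements fail for $0<\alpha<1/2$, as the solution $u_{-\alpha}$ shows.

Real poles have been counted before for special families, and Theorem \ref{poles} agrees with those counts. Roffelsen \cite{Rof} treated the rational solutions. Dai and Hu \cite{DH} treated the quasi-Ablowitz-Segur and quasi-Hastings-McLeod solutions of Painlev\'e II, which correspond to $b_1=0$. Clarkson \cite{Cl} examined the real poles of the Airy solutions. Theorem \ref{poles} covers the whole two-parameter family of real solutions. For the asymptotics of generic solutions in terms of monodromy data we refer to \cite{FIKN,Kap1} and the recent paper \cite{ILTZ}; these results are not used here.

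Section \ref{secminus} proves Theorem \ref{main}(a) by a standard averaging method. Section \ref{secplus} proves part (b) by adding one local parametrix to the steepest descent analysis of \cite{IKO2} and continuing in $\alpha$. The remaining statements are proved in Section \ref{secpoles}. The main point there is that, on a half-line free of poles, the Weyl solution of a Schr\"odinger equation is one of the canonical solutions of the Lax pair. We combine this with a vanishing lemma of the kind used in \cite{IKO1}, and with the idea from \cite{DH,Rof} of following poles through B\"acklund transformations.

\section{Proof of Theorem \ref{main}(a): asymptotics as $s\to-\infty$}\label{secminus}

\subsection{A polynomial system}

For a solution $u$ put $H=\frac12u''-3u^2-2su$. Equation \eqref{P34} and its derivative give
\begin{gather}
 u''=6u^2+4su+2H,\qquad H'=-u,\label{sys}\\
 (u')^2=4(u^3+su^2+Hu+\alpha^2).\label{first}
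\end{gather}
Conversely, every solution of \eqref{sys} satisfies \eqref{first} with some constant $\alpha^2$, and then $u$ solves \eqref{P34}. Substitution in \eqref{sys} shows that at a pole $s_0$
\begin{equation}\label{laurent}
 u(s)=\frac1{(s-s_0)^2}-\frac{s_0}3-\frac{s-s_0}2+O((s-s_0)^2).
\end{equation}

For $s<0$ we introduce
\[
 t=\tfrac43(-s)^{3/2},\qquad f=\sqrt{-s}\;u,\qquad k=-\frac{u'}2,\qquad h=\frac{H}{2\sqrt{-s}} .
\]
With a dot for $d/dt$, the system \eqref{sys} becomes
\begin{equation}\label{fkh}
 \dot f=k+\frac f{3t},\qquad \dot k=h-f+\frac{2f^2}t,\qquad \dot h=\frac{f-h}{3t}.
\end{equation}
In terms of $a_\pm=f-h\mp ik$, so that $f=h+\frac12(a_++a_-)$, this reads
\begin{equation}\label{asys}
 \dot a_\pm=\pm ia_\pm+\frac1t\Big(\frac h3\mp2if^2\Big),\qquad \dot h=\frac{a_++a_-}{6t},
\end{equation}
and \eqref{first} reads
\begin{equation}\label{first2}
 \alpha^2=a_+a_--h^2-\frac{4f^3}{3t}.
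\end{equation}

\subsection{Averaging}

\begin{proposition}\label{avg}
Let $\beta\in\R$, $c_\pm\in\C$ and $\omega=t-2\beta\log t$. The system \eqref{sys} has exactly one solution such that
\begin{equation}\label{fas}
 f=\beta+\tfrac12\big(c_+e^{i\omega}+c_-e^{-i\omega}\big)+o(1)\qquad\text{as }t\to\infty .
\end{equation}
It satisfies \eqref{first} with $\alpha^2=c_+c_--\beta^2$. For $c_\pm$ in a bounded set and fixed large $t$, the values of $f,k,h$ are holomorphic in $c_\pm$. Each of $f,k,h$ has an asymptotic expansion $\sum_{n\ge0}t^{-n}p_n(c_+e^{i\omega},c_-e^{-i\omega})$, with polynomials $p_n$ that do not depend on $c_\pm$.
\end{proposition}

\begin{proof}
\emph{Normal form.} With $X=(a_+,a_-,h)$, equation \eqref{asys} has the form $\dot X=\Lambda X+Q(X)/t$, where $\Lambda=\diag(i,-i,0)$ and $Q$ is a polynomial. Consider the operator $P\mapsto DP(X)\Lambda X-\Lambda P(X)$ on polynomial vector fields. It multiplies the monomial $a_+^ja_-^lh^m$ by $i(j-l-1)$, $i(j-l+1)$ or $i(j-l)$, according as it stands in the first, second or third component. The terms of $Q$ for which this factor vanishes add up to
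\[
 Q_0(X)=(-2iha_+,\;2iha_-,\;0).
\]
So there is a polynomial $P$ with $DP(X)\Lambda X-\Lambda P(X)=Q(X)-Q_0(X)$. The substitution $Y=X-P(X)/t$ is invertible on any fixed ball once $t$ is large, and it gives
\[
 \dot Y=\Lambda Y+\frac{Q_0(Y)}t+\frac{R(Y,1/t)}{t^2}.
\]
Here $R=(R_+,R_-,R_0)$, like $X$, is holomorphic in $(Y,1/t)$, and its Taylor coefficients in $1/t$ are polynomials in $Y$. Writing $Y=(Y_+,Y_-,Y_0)=(e^{i\omega}Z_+,e^{-i\omega}Z_-,\beta+Z_0)$, we obtain
\begin{equation}\label{Zsys}
 \dot Z_\pm=\mp\frac{2i}tZ_0Z_\pm+\frac{e^{\mp i\omega}R_\pm}{t^2},\qquad \dot Z_0=\frac{R_0}{t^2}.
\end{equation}

\emph{Existence.} Consider the integral equations
\begin{equation}\label{Zint}
 Z_\pm(t)=c_\pm-\int_t^\infty\Big(\mp\frac{2i}\tau Z_0Z_\pm+\frac{e^{\mp i\omega}R_\pm}{\tau^2}\Big)d\tau,\qquad
 Z_0(t)=-\int_t^\infty\frac{R_0}{\tau^2}\,d\tau .
\end{equation}
Let $\mathcal B_T$ be the set of continuous $Z$ on $[T,\infty)$ with $|Z_\pm-c_\pm|\le1$ and $|Z_0|\le t^{-1/2}$, with the metric given by the norm $\sup(|Z_+|+|Z_-|+t^{1/2}|Z_0|)$. Since $|e^{i\omega}|=1$, the function $R$ and its derivatives are bounded on $\mathcal B_T$. Hence for large $T$ the right-hand sides of \eqref{Zint} map $\mathcal B_T$ into itself with Lipschitz constant $O(T^{-1/2})$, uniformly for bounded $c_\pm$. The unique fixed point is holomorphic in $c_\pm$. It satisfies \eqref{fas} because $X=Y+O(1/t)$. Letting $t\to\infty$ in \eqref{first2} gives the value of $\alpha^2$.

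\emph{Uniqueness.} Assume only \eqref{fas}. The last equation in \eqref{fkh} says that $\frac{d}{dt}(t^{1/3}h)=\frac13t^{-2/3}f$. The integrals $\int^t\tau^{-2/3}e^{\pm i\omega}d\tau$ are bounded, so $h\to\beta$. Then $\dot k$ is bounded by the second equation in \eqref{fkh}, and $\int_t^{t+1}k\,d\tau$ is bounded by the first. Hence $k$ is bounded.

Thus $X$ is bounded, \eqref{Zsys} holds for large $t$, and $Z_0\to0$. It follows from \eqref{Zsys} that $Z_0=O(1/t)$, and then that $Z_\pm$ have limits. By \eqref{fas} these limits are $c_\pm$. So $Z$ solves \eqref{Zint} and belongs to $\mathcal B_T$ for large $T$, and it is the fixed point.

\emph{Expansion.} Say that a function has an expansion of order $N\geq0$ if it equals $\sum_{n<N}t^{-n}p_n(c_+e^{i\omega},c_-e^{-i\omega})+O(t^{-N})$. Let $n\ge2$. Integration by parts expands $e^{-im\omega(t)}\int_t^\infty e^{im\omega}\tau^{-n}d\tau$ in powers of $1/t$, beginning with $t^{-n}$ if $m\ne0$ and with $t^{1-n}$ if $m=0$. Suppose that $Y$ has an expansion of order $N$. Then so does $R(Y,1/t)$, and by \eqref{Zint} so does $tZ_0$. The first equation in \eqref{Zint} is
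\[
 Y_\pm=c_\pm e^{\pm i\omega}-e^{\pm i\omega}\int_t^\infty e^{\mp i\omega}\big(\mp2i\,\tau Z_0\,Y_\pm+R_\pm\big)\frac{d\tau}{\tau^2}.
\]
Therefore $Y$ has an expansion of order $N+1$. By induction from $N=0$, both $Y$ and $X$ have expansions of every order.
\end{proof}

\subsection{Conclusion of the proof of part (a)}\label{concla}

Apply Proposition \ref{avg} with $\beta=0$ and $c_\pm=\alpha e^{\mp\pi i\alpha}$. Then $c_+c_-=\alpha^2$ and $c_\pm e^{\pm i\omega}=\alpha e^{\pm i\vartheta}$. This gives existence, uniqueness and \eqref{expansion}. By \eqref{minus}, $U_\alpha=u_\alpha$ for $\alpha>-1/2$. Nearby points $(c_+,c_-)$ of the curve $c_+c_-=\alpha^2$ give other solutions of \eqref{P34} that eventually stay within $\varepsilon|s|^{-1/2}$ of $U_\alpha$, which proves the optimality of \eqref{cond}.

It remains to compute \eqref{T1}. By \eqref{fkh} the expansions may be differentiated, and $p=f-h$ satisfies
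\[
 \ddot p+p=\frac{2(p+h)^2}{t}+\frac{d}{dt}\Big(\frac h{3t}\Big),\qquad 3t\dot h=p .
\]
Insert $p\sim\alpha\cos\vartheta+p_1/t+p_2/t^2+\cdots$ and $h\sim h_1/t+h_2/t^2+\cdots$, whose coefficients are trigonometric polynomials in $\vartheta$. We find
\begin{alignat*}{2}
 \ddot p_1+p_1&=2\alpha^2\cos^2\vartheta, &\qquad 3\dot h_1&=\alpha\cos\vartheta,\\
 \ddot p_2+p_2&=2\dot p_1+\tfrac13\dot h_1+4\alpha(p_1+h_1)\cos\vartheta, & 3\dot h_2&=3h_1+p_1 .
\end{alignat*}
In the second line, the first right-hand side cannot contain $e^{\pm i\vartheta}$ and the second has mean zero. This fixes the constants of integration:
\[
 h_1=\frac\alpha3\sin\vartheta-\frac{\alpha^2}3,\qquad
 p_1=\alpha^2-\frac{\alpha^2}3\cos2\vartheta-\Big(\frac\alpha{18}+\alpha^3\Big)\sin\vartheta .
\]
The coefficient \eqref{T1} is $\frac34(p_1+h_1)$. \qed

\section{Proof of Theorem \ref{main}(b): asymptotics as $s\to+\infty$}\label{secplus}

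If $\alpha\in\frac12+\Z$, the right-hand side of \eqref{cond} is the same for $\alpha$ and $-\alpha$, so $U_\alpha=U_{-\alpha}$. For these $\alpha$, part (b) follows from \eqref{plus}. It remains to prove \eqref{Uplus} for $\alpha\notin\frac12+\Z$.

\subsection{The transformed RH problem}

Let $s>0$, $\lambda=s^{3/2}$ and $g(z)=\frac23(z+1)^{3/2}$. For the moment let $0<\alpha<1/2$. The first three transformations in \cite[Section 2]{IKO2} turn the solution of the model problem with $b=1$ into a function $C$ with the following properties.

\paragraph{Riemann-Hilbert problem for $C$}
\begin{enumerate}
\item[(a)] $C$ is analytic off $\R$ and the two shifted rays $\Sigma_2-1$ and $\Sigma_4-1$.
\item[(b)] On $(0,\infty)$, $(-1,0)$ and $(-\infty,-1)$ its jump matrices are, respectively,
\[
 \begin{pmatrix}1&e^{-2\lambda g}\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}e^{2\pi i\alpha}&e^{-2\lambda g}\\0&e^{-2\pi i\alpha}\end{pmatrix},\qquad
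 \begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
On the shifted ray in $\pm\Im z>0$ the jump matrix is $\left(\begin{smallmatrix}1&0\\ e^{\pm2\pi i\alpha+2\lambda g}&1\end{smallmatrix}\right)$.
\item[(c)] $C(z)=(I+O(1/z))z^{-\sigma_3/4}M_0$ as $z\to\infty$.
\item[(d)] $C$ is bounded near $-1$, and $C(z)=O(|z|^{-\alpha})$ as $z\to0$.
\end{enumerate}
It is also shown there that
\begin{equation}\label{uC}
 u_\alpha(s)=\frac i{\sqrt s}\lim_{z\to0}\big[z\,(\partial_zC)C^{-1}\big]_{12}.
\end{equation}

\subsection{Construction of parametrices}

We take two parametrices from \cite[Section 2.4]{IKO2}. The global one is
\[
 P^{(\infty)}(z)=E\,(z+1)^{-\sigma_3/4}M_0\bigg(\frac{\sqrt{z+1}-1}{\sqrt{z+1}+1}\bigg)^{\alpha\sigma_3},\qquad
 E=\begin{pmatrix}1&0\\2i\alpha&1\end{pmatrix}.
\]
It satisfies (c), has the jump of $C$ on $(-\infty,-1)$, and has the jump $e^{2\pi i\alpha\sigma_3}$ on $(-1,0)$. Near the origin it equals $F(z)z^{\alpha\sigma_3}$, where $F$ is analytic and $F(0)=EM_04^{-\alpha\sigma_3}$. In the disc $|z+1|<1/4$ the Airy parametrix is bounded, has the jumps of $C$, and has the form
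\[
 P^{(-1)}(z)=P^{(\infty)}(z)\,e^{\mp\pi i\alpha\sigma_3}\mathcal A(s(z+1))\,e^{\pm\pi i\alpha\sigma_3},\qquad \pm\Im z>0,
\]
where $\mathcal A(\zeta)=I+O(\zeta^{-3/2})$ as $\zeta\to\infty$ and $\mathcal A$ does not depend on $\alpha$.

In the disc $|z|<1/4$ we add a third parametrix,
\[
 P^{(0)}(z)=P^{(\infty)}(z)\begin{pmatrix}1&\kappa_\pm e^{-2\lambda g(z)}\\0&1\end{pmatrix},\qquad
 \kappa_\pm=\pm\frac{e^{\mp\pi i\alpha}}{2\cos\pi\alpha},\qquad\pm\Im z>0 .
\]
It has the jumps of $C$, because
\[
 \kappa_+-\kappa_-=1,\qquad e^{2\pi i\alpha}\kappa_+-e^{-2\pi i\alpha}\kappa_-=1 .
\]

Let $P$ be $P^{(-1)}$ and $P^{(0)}$ in the two discs and $P^{(\infty)}$ elsewhere, and put $D=CP^{-1}$. The singularities of $D$ at $-1$ and $0$ are removable; at $0$ this follows from $D=O(|z|^{-2\alpha})$ and $2\alpha<1$. The function $D$ tends to $I$ at infinity. It has jumps only on the two circles and on the parts of $(-1,\infty)$ and of the shifted rays that lie outside the discs. From $C=DP^{(0)}$ and \eqref{uC} we get
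\begin{equation}\label{uD}
 u_\alpha(s)=\frac{i\alpha}{\sqrt s}\Big[D(0)\,EM_0\sigma_3M_0^{-1}E^{-1}\,D(0)^{-1}\Big]_{12}.
\end{equation}

\subsection{Conclusion of the proof of \eqref{Uplus}}

The jump matrices of $D$ are explicit, and they are holomorphic in $\alpha\in\C\setminus(\frac12+\Z)$. Let $\mathcal D$ be a bounded domain that contains $1/4$ and whose closure avoids $\frac12+\Z$. Uniformly for $\alpha\in\mathcal D$, the jump matrix is $I+O(1/\lambda)$ on $|z+1|=1/4$. On the rest of the contour it is exponentially close to $I$ in $L^1\cap L^\infty$, since $\Re g>0$ on $(-1,\infty)$ and on $|z|=1/4$, and $\Re g<0$ on the shifted rays.

So there is an $S$ such that, for $s\ge S$ and $\alpha\in\mathcal D$, the RH problem for $D$ is uniquely solved by a Neumann series. The matrix $D(0)$ is holomorphic in $\alpha$ and equals $I+O(1/\lambda)$. Let $u^+_\alpha(s)$ denote the right-hand side of \eqref{uD}. It is holomorphic in $\alpha\in\mathcal D$ and equals $U_\alpha(s)$ for real $\alpha$ near $1/4$. Since $[EM_0\sigma_3M_0^{-1}E^{-1}]_{12}=-i$, we have
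\begin{equation}\label{uplus}
 u_\alpha^+(s)=\frac\alpha{\sqrt s}+O(s^{-2}).
\end{equation}

Now fix $s\ge S$, and let $\mathcal P_s$ be the set of $\alpha\in\C$ for which $s$ is a pole of $U_\alpha$. By Proposition \ref{avg}, the initial data of $U_\alpha$ at a large negative point are locally holomorphic in $\alpha$. We may continue the solution of \eqref{sys} along any path that avoids the poles of $U_{\alpha_0}$. This shows that $U_\alpha(\sigma)$ is holomorphic in $(\alpha,\sigma)$ near $(\alpha_0,\sigma_0)$ whenever $\sigma_0$ is not a pole of $U_{\alpha_0}$. In particular $\mathcal P_s$ is closed.

If $\alpha_0\in\mathcal P_s$, take a small circle about $s$. By \eqref{laurent}, the integral $\frac1{2\pi i}\oint\sigma U_\alpha(\sigma)\,d\sigma$ counts the poles inside it. So for $\alpha$ near $\alpha_0$ there is exactly one such pole, and its position $\frac1{4\pi i}\oint\sigma^2U_\alpha(\sigma)\,d\sigma$ is holomorphic in $\alpha$. Thus $\mathcal P_s$ is an analytic subset of $\C$. It does not contain $1/4$, so it is discrete.

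By the identity theorem, $U_\alpha(s)=u^+_\alpha(s)$ for $\alpha\in\mathcal D\setminus\mathcal P_s$. For fixed $\alpha\in\mathcal D$, the two functions therefore agree at every $s\ge S$ that is not a pole of $U_\alpha$. As $u_\alpha^+$ is bounded, there are no such poles, and \eqref{uplus} gives \eqref{Uplus}. Every $\alpha\notin\frac12+\Z$ lies in some $\mathcal D$, so the proof is complete. \qed

\section{Proof of Theorem \ref{poles}: real poles}\label{secpoles}

\subsection{Lax pair and Stokes multipliers}\label{lax}

We recall the Lax pair, see \cite[Section 3]{IKO1} and \cite[Chapter 5]{FIKN}. Primes denote derivatives in $s$. By \eqref{sys}, the equations
\begin{equation}\label{pair}
 \psi''=(z+s+2u)\psi,\qquad \partial_z\psi=\Big(1-\frac uz\Big)\psi'+\frac{u'}{2z}\psi
\end{equation}
are compatible. The vector $\Phi=(\psi,\psi')^T$ satisfies
\begin{equation}\label{zeq}
 \partial_z\Phi=\left[\begin{pmatrix}0&1\\z+s+u&0\end{pmatrix}+\frac1z\begin{pmatrix}u'/2&-u\\H+su+u^2&-u'/2\end{pmatrix}\right]\Phi .
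\end{equation}
By \eqref{first}, the exponents at $z=0$ are $\pm\alpha$. For $j\in\Z$ there is a unique solution $\phi_j$ of \eqref{pair}, defined for $z$ on the universal cover of $\C\setminus\{0\}$, such that
\begin{equation}\label{canon}
 \phi_j=z^{-1/4}e^{-(-1)^j\theta}\big(1+O(z^{-1/2})\big),\qquad
 \phi_j'/\phi_j=-(-1)^jz^{1/2}+O(1)
\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg z-2\pi j/3|<\pi$. These estimates are locally uniform in complex $s$ away from the poles of $u$. The Stokes multipliers are the constants in
\begin{equation}\label{stokes}
 \phi_{-1}=\phi_1+ib_1\phi_0,\qquad \phi_0=\phi_2+ib_2\phi_1,\qquad \phi_{-2}=\phi_0+ib_4\phi_{-1}.
\end{equation}
Write $\psi^\circ(z)=\psi(e^{2\pi i}z)$. Then $\phi_{j+3}^\circ=-i\phi_j$, and so
\begin{equation}\label{mono}
\begin{aligned}
 \phi_0^\circ&=(b_1+b_2-b_1b_2b_4)\phi_0-i(1-b_2b_4)\phi_1,\\
 \phi_1^\circ&=-i(1-b_1b_4)\phi_0+b_4\phi_1 .
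\end{aligned}
\end{equation}
Let $\Phi_j=(\phi_j,\phi_j')^T$, and define $\Psi$ in $\Omega_1,\ldots,\Omega_4$ as $\frac1{\sqrt2}\diag(1,-i)$ times
\begin{equation}\label{Psi}
 (\Phi_0,i\Phi_1),\qquad(\Phi_2,i\Phi_1),\qquad(\Phi_{-2},i\Phi_{-1}),\qquad(\Phi_0,i\Phi_{-1}).
\end{equation}
Then $\Psi$ satisfies conditions (a)--(c) of the model problem. By \eqref{zeq}, the right-hand side of \eqref{udef} equals $u$.

From now on $u$ is real. For real $s$ we then have $\phi_{-j}(z)=\overline{\phi_j(\bar z)}$. Hence $b_1\in\R$ and $b_4=\bar b_2$, and the trace of \eqref{mono} gives \eqref{cyclic}. Moreover,
\begin{equation}\label{conj}
\begin{aligned}
 &\phi_0\in\R,\quad \Im\phi_1=-\tfrac12b_1\phi_0 &&\text{for }\arg z=0,\\
 &\phi_2=-i\bar\phi_1,\quad \phi_0=-i\bar\phi_1+ib_2\phi_1\qquad &&\text{for }\arg z=\pi .
\end{aligned}
\end{equation}
Put $J(\psi)=\Im(\bar\psi\psi')$. Both Wronskians $\phi_0\phi_1'-\phi_0'\phi_1$ and $\phi_2\phi_1'-\phi_2'\phi_1$ equal $2$, so \eqref{conj} yields
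\begin{equation}\label{flux}
\begin{aligned}
 &J(\phi_1)=b_1&&\text{for }\arg z=0,\\
 &J(\phi_1)=1,\quad J(\phi_0)=|b_2|^2-1\qquad&&\text{for }\arg z=\pi .
\end{aligned}
\end{equation}

For $\alpha>0$, call a solution of \eqref{pair} \emph{recessive} if $\Phi=O(z^\alpha)$ as $z\to0$. This property does not depend on $s$, since the transfer matrix of the first equation in \eqref{pair} is entire in $z$. For fixed real $s$, the recessive $\Phi$ are the multiples of $z^\alpha$ times one real entire vector function. For every other solution, $z^\alpha\Phi$ has a non-zero limit at $0$. A recessive solution has $J=0$ on $\arg z=\pi$. By \eqref{flux}, \emph{$\phi_1$ is therefore never recessive}.

\begin{lemma}\label{ident}
Let $\alpha>0$ and $b_1\ge0$. If $\phi_0$ is recessive, then $u=u_\alpha(\cdot\,;b_1)$. If $\alpha\in\frac12+\Z$ and $|b_2|\le1$, then $\phi_0$ is recessive.
\end{lemma}

\begin{proof}
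If $\phi_0$ is recessive, then $\phi_0^\circ=e^{2\pi i\alpha}\phi_0$, and \eqref{mono} gives $b_2=1/b_4=e^{2\pi i\alpha}$. The matrix \eqref{Psi} also satisfies condition (d). So the first claim follows from the uniqueness in Theorem \ref{known}.

Under the second hypothesis, \eqref{cyclic} gives $\Re b_2\le-1$, so $b_2=b_4=-1$. Then \eqref{mono} becomes $\phi_0^\circ=-\phi_0$ and $\phi_1^\circ=-\phi_1-i(1+b_1)\phi_0$. As $1+b_1\ne0$, all eigenvectors of the monodromy are multiples of $\phi_0$. A non-zero recessive solution is such an eigenvector.
\end{proof}

\subsection{Solutions without poles on a half-line}

\begin{lemma}\label{apriori}
If $u$ has no poles on a real half-line, then $u=O(|s|)$ and $u'=O(|s|^{3/2})$ as $|s|\to\infty$ along it.
\end{lemma}

\begin{proof}
Put $\rho=1+|\alpha|^{2/3}+|s|+|H|^{1/2}$ and $r=su^2+Hu+\alpha^2$, so that $(u')^2=4(u^3+r)$. We claim that $|u(s_1)|\le16\rho(s_1)$ if there is no pole in $[s_1-1,s_1+1]$.

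Suppose not. Then $|r|<\frac14|u|^3$ at $s_1$, and hence $u(s_1)$ is positive. Move away from $s_1$ in the direction in which $u$ increases. As long as $|r|\le\frac12u^3$, we have $|u'|\ge u^{3/2}$. Integrating $|ds/du|\le u^{-3/2}$ and $|dH/du|\le u^{-1/2}$, and using $u>16$, we get
\[
 |s-s_1|\le2u(s_1)^{-1/2}<\tfrac12,\qquad |H-H(s_1)|\le2u^{1/2}\le u^2/32 .
\]
Thus $|s|\le u/16$, $|H|\le u^2/16$ and $|\alpha|^2\le u^3/16$, so that $|r|<\frac14u^3$. The inequality $|r|\le\frac12u^3$ therefore persists, and $u$ blows up within distance $\frac12$ of $s_1$. This proves the claim.

Now $|H'|\le16\rho$, so the derivative of $1+s^2+|H|$ is bounded by a constant times its square root. Hence $H=O(s^2)$ and $u=O(|s|)$. The bound on $u'$ follows from \eqref{first}.
\end{proof}

\begin{lemma}\label{weyl}
Let $0<\arg z<\pi$. If $u$ has no poles on $(S,\infty)$, then $J(\phi_0)<0$ for $s>S$. If $u$ has no poles on $(-\infty,S)$, then $J(\phi_1)>0$ for $s<S$.
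\end{lemma}

\begin{proof}
Consider $(S,\infty)$. By Lemma \ref{apriori}, the potential $s+2u$ is $O(s)$. So the first equation in \eqref{pair} is in the limit point case at $+\infty$ \cite[Chapter 9]{CL}. This means that, for $\Im z>0$, its solutions that are square integrable at $+\infty$ form a one-dimensional space. Let $\psi$ be the one with $\psi(z,s_1)=1$ at a fixed $s_1>S$. It is holomorphic in $z$, and
\begin{equation}\label{JI}
 J(\psi)=-\Im z\cdot I(s)<0,\qquad I(s)=\int_s^\infty|\psi|^2 .
\end{equation}

We first show that $\psi$ decays rapidly. Let $z$ stay in a compact subset of the upper half-plane, let $s$ be large, and let $\|\cdot\|$ be the norm of $L^2(s,s+1)$. The interpolation inequality $\|\psi'\|^2\le K(\|\psi\|^2+\|\psi\|\,\|\psi''\|)$ and the differential equation give $\|\psi'\|\le K'\sqrt s\,\|\psi\|$. Integrating \eqref{JI} over $(s,s+1)$, we obtain
\[
 \Im z\cdot I(s+1)\le\|\psi\|\,\|\psi'\|\le K'\sqrt s\,\big(I(s)-I(s+1)\big).
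\]
Hence $I(s)=O(e^{-c\sqrt s})$ with $c>0$, locally uniformly in $z$. So $\psi$ and $\psi'$ are square integrable against every polynomial weight. By Cauchy's formula, $\partial_z\psi$ is square integrable too.

By compatibility of \eqref{pair}, the function
\[
 \xi=\partial_z\psi-\Big(1-\frac uz\Big)\psi'-\frac{u'}{2z}\psi
\]
solves the first equation in \eqref{pair}. It is square integrable at $+\infty$ by Lemma \ref{apriori} and the preceding paragraph. Therefore $\xi=\mu(z)\psi$, where $\mu(z)=\xi(z,s_1)$ is holomorphic. After multiplication by $\exp(-\int^z\mu)$, the function $\psi$ solves both equations in \eqref{pair}. So it equals $C_0\phi_0+C_1\phi_1$ with constants $C_0,C_1$.

If $C_1\ne0$, then \eqref{canon} gives $\psi'/\psi\sim z^{1/2}$ as $z\to\infty$ along $\arg z=\pi/6$. This contradicts \eqref{JI}. Hence $\psi$ is a multiple of $\phi_0$, and $J(\phi_0)<0$.

On $(-\infty,S)$ the same argument gives a solution $\psi=C_0\phi_0+C_1\phi_1$ with $J(\psi)=\Im z\int_{-\infty}^s|\psi|^2>0$. If $C_0\neq0$, then $\psi'/\psi\sim-z^{1/2}$ along $\arg z=2\pi/3$, a contradiction. Hence $\psi$ is a multiple of $\phi_1$.
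\end{proof}

Let $z$ tend to the real axis in Lemma \ref{weyl} and use \eqref{flux}. We see that $|b_2|\le1$ if there are no poles near $+\infty$, and that $b_1\ge0$ if there are none near $-\infty$. This proves Theorem \ref{poles}(a).

\subsection{Vanishing lemma}

\begin{lemma}\label{vanish}
If $\alpha^2<1/4$, $b_1\ge0$ and $|b_2|\le1$, then $u$ has no real poles.
\end{lemma}

\begin{proof}
Suppose that $s_0$ is a real pole. By \eqref{laurent},
\[
 s+2u=\frac{2}{(s-s_0)^2}+\frac{s_0}3+O((s-s_0)^2).
\]
The first equation in \eqref{pair} thus has exponents $-1$ and $2$ at $s_0$, and no logarithmic terms occur because the terms of order $(s-s_0)^{\pm1}$ are absent. So $\phi_j$ has at most a simple pole at $s_0$. Let $f_j(z)$ be its residue. The $f_j$ satisfy the relations \eqref{stokes} and \eqref{conj}.

No $f_j$ vanishes identically. Otherwise $\phi_j=c(z)(s-s_0)^2+\cdots$ with $c\not\equiv0$. The right-hand side of the second equation in \eqref{pair} would then have a pole at $s_0$ with residue $-3c(z)/z$, while the left-hand side would be regular.

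Integrate over a small circle about $s_0$. Since the pole is simple, \eqref{canon} gives
\[
 f_j(z)\,e^{(-1)^j\theta(z,s_0)}=\frac1{2\pi i}\oint\phi_j(z,s)\,e^{(-1)^j\theta(z,s)}\,ds=O(z^{-3/4})
\]
in the sectors where \eqref{canon} holds; the leading term $z^{-1/4}$ integrates to zero.

Consider $f_0f_1$ on $0\le\arg z\le\pi$. It is $O(z^{-3/2})$ at infinity for $\arg z\le2\pi/3$. The same holds for $\arg z\ge2\pi/3$, because $f_0f_1=f_2f_1+ib_2f_1^2$ and $\Re\theta(z,s_0)\le0$ there for large $|z|$. As $z\to0$, the Frobenius expansions for \eqref{zeq} give
\[
 f_0f_1=O\big(|z|^{-2|\Re\alpha|}\log^2|z|\big),\qquad 2|\Re\alpha|<1 .
\]
Cauchy's theorem now yields $\int_\R f_0f_1\,dz=0$. On the other hand, by \eqref{conj},
\[
 \Im(f_0f_1)=\begin{cases}-\frac12b_1f_0^2\le0,&z>0,\\[2pt] -|f_1|^2+\Re(b_2f_1^2)\le0,&z<0.\end{cases}
\]
So $f_0f_1$ is real on $\R\setminus\{0\}$, and it extends to $\C\setminus\{0\}$ by reflection. Its singularity at $0$ is removable and it vanishes at infinity. Hence $f_0f_1\equiv0$, a contradiction.
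\end{proof}

\subsection{B\"acklund transformation}

We use the classical B\"acklund transformation in the following form. If
\begin{equation}\label{ham}
 u'=2uw+2\gamma,\qquad w'=s+2u-w^2,
\end{equation}
then $u$ solves \eqref{P34} with $\alpha^2=\gamma^2$. Conversely, a solution $u\not\equiv0$ with $\alpha^2=\gamma^2$ satisfies \eqref{ham} with $w=(u'-2\gamma)/(2u)$. Put
\[
 \tilde u=u-w'=w^2-s-u .
\]
Then $(\tilde u,-w)$ solves \eqref{ham} with $\gamma$ replaced by $-\gamma-\frac12$. In terms of $\eta=\psi'-w\psi$, the Lax pair \eqref{pair} reads
\begin{equation}\label{pair2}
\begin{aligned}
 \psi'&=w\psi+\eta,&\qquad \partial_z\psi&=\Big(w+\frac\gamma z\Big)\psi+\Big(1-\frac uz\Big)\eta,\\
 \eta'&=z\psi-w\eta,& \partial_z\eta&=(z-\tilde u)\psi-\Big(w+\frac\gamma z\Big)\eta .
\end{aligned}
\end{equation}
It follows that $(z^{-1/2}\eta,z^{1/2}\psi)$ solves \eqref{pair2} for $(\tilde u,-w,-\gamma-\frac12)$. By \eqref{canon}, the canonical solutions for $\tilde u$ are
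\begin{equation}\label{darboux}
 \tilde\phi_j=(-1)^{j+1}z^{-1/2}(\phi_j'-w\phi_j).
\end{equation}
By \eqref{stokes}, the Stokes multipliers of $\tilde u$ are $-b_1,-b_2,-b_4$.

\begin{lemma}\label{step}
Let $\alpha>1/2$. There is a real solution $\hat u$ with parameter $\alpha-1$ and the same Stokes multipliers as $u$, with the following properties.
\begin{enumerate}
\item[\rm(a)] If $\N(\hat u)$ is finite, then so is $\N(u)$.
\item[\rm(b)] If $\N(u)$ is finite and $\phi_0$ is not recessive, then $\N(u)=\N(\hat u)+1$.
\item[\rm(c)] If $\alpha>1$ and $\phi_0$ is not recessive, then $\hat\phi_0$ is not recessive.
\end{enumerate}
\end{lemma}

\begin{proof}
Transform $u$ with $\gamma=-\alpha$, so that $w=(u'+2\alpha)/(2u)$ and $\tilde u'=-2\tilde uw+2\alpha-1$. In particular $\tilde u\not\equiv0$. Then transform $\tilde u$ with $\gamma=\frac12-\alpha$, for which the function in the role of $w$ is $-w+(2\alpha-1)/\tilde u$. The result is
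\[
 \hat u=u-(2\alpha-1)(1/\tilde u)' .
\]
It has parameter $\alpha-1$, and its Stokes multipliers are those of $u$.

The function $w$ has a simple pole with residue $-1$ at each pole of $u$. Its other poles are the zeros of $u$ with $u'=2\alpha$, where the residue is $+1$. So $w=y'/y$ for a real meromorphic function $y$, whose poles are simple and coincide with those of $u$. It satisfies $y''=(s+2u)y$. Put
\[
 G=y^2\tilde u=(y')^2-(s+u)y^2 .
\]
Then
\[
 G'=(2\alpha-1)y^2,\qquad \hat u=u-(G'/G)' .
\]
Thus $G$ has simple poles exactly at the poles of $u$. Its zeros are simple, since $G=G'=0$ would force $y=y'=0$. By \eqref{laurent}, the poles of $\hat u$ are exactly the zeros of $G$. On each real interval free of poles, $G$ is strictly increasing. Between consecutive real poles it runs from $-\infty$ to $+\infty$, and so it has exactly one zero there. This proves (a).

For (b), let $\psi$ be a solution of \eqref{pair} that is not recessive, and let $s$ be a real point where $u$ and $w$ are finite. The exponents at $z=0$ differ by $2\alpha>1$. So the Frobenius expansion for \eqref{pair2} with $\gamma=-\alpha$ has the form
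\[
 \psi=cz^{-\alpha}(1+O(z)),\qquad \eta=cz^{-\alpha}(\mu z+o(z)),\qquad c\ne0 .
\]
The equation for $\partial_z\eta$ gives $(1-\alpha)\mu=-\tilde u+\alpha\mu$. Therefore
\[
 \frac{\psi'}\psi=w+\frac{\tilde u}{2\alpha-1}\,z+o(z)\qquad\text{as }z\to0 .
\]
Take $z=i\varepsilon$ with $\varepsilon\downarrow0$, and apply Lemma \ref{weyl} to $\phi_1$ and $\phi_0$, neither of which is recessive. We find that $G\ge0$ to the left of all real poles and $G\le0$ to the right of all real poles. Both inequalities are strict, because $G$ is strictly increasing. Hence $\N(u)\ge1$, and the real zeros of $G$ are just the $\N(u)-1$ zeros between consecutive poles. This proves (b).

For (c), note that the inverse of each step \eqref{darboux} acts on $\Phi_j$ as $z^{-1/2}$ times a matrix polynomial in $z$. If $\hat\Phi_0=O(z^{\alpha-1})$, then $\Phi_0=O(z^{\alpha-2})$. For $\alpha>1$ this is $o(z^{-\alpha})$, so $\phi_0$ would be recessive.
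\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{poles}{\rm(b)}]
The case $\alpha^2<1/4$ is Lemma \ref{vanish}. If $\alpha\in\frac12+\Z$, then $u=u_\alpha(\cdot\,;b_1)$ by Lemma \ref{ident}, and $\N(u)=0$ by Theorem \ref{known}.

Let $\alpha>1/2$ with $\alpha\notin\frac12+\Z$, and put $n=\lfloor\alpha+\frac12\rfloor$. If $\phi_0$ is recessive, then again $u=u_\alpha(\cdot\,;b_1)$ and $\N(u)=0$. Suppose that it is not recessive. We show by induction on $n$ that $\N(u)=n$. The solution $\hat u$ also satisfies $b_1\ge0$ and $|b_2|\le1$. If $n=1$, then $|\alpha-1|<1/2$, and $\N(\hat u)=0$ by Lemma \ref{vanish}. If $n\ge2$, then $\N(\hat u)=n-1$ by Lemma \ref{step}(c) and the induction hypothesis. In both cases, parts (a) and (b) of Lemma \ref{step} give $\N(u)=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement follows from Theorems \ref{known} and \ref{poles}. For $b>0$, formula \eqref{minusb} gives
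\[
 \int_s^0u_\alpha(\sigma;b)\,d\sigma=2\beta\sqrt{-s}+\text{const}+o(1)\qquad\text{as }s\to-\infty .
\]
This converges exactly when $\beta=0$, that is, when $b=1$. For $b=0$ the integral diverges, since $u_\alpha(s;0)\sim-s/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
For real $\alpha$, the solution $\overline{U_\alpha(\bar s)}$ also satisfies \eqref{cond}, so $U_\alpha$ is real. If $\alpha>-1/2$ or $\alpha\in\mathcal E$, then $U_\alpha$ is $u_\alpha$ or $u_{-\alpha}$, and it has no real poles.

In the remaining case $U_\alpha$ is a real solution with parameter $|\alpha|>1/2$. By \eqref{cond} and \eqref{Uplus} it has finitely many real poles, so $b_1\geq0$ and $|b_2|\leq1$. It behaves like $-|\alpha|/\sqrt s$ at $+\infty$, so by \eqref{plus} it is none of the functions $u_{|\alpha|}(\cdot\,;b)$. Theorem \ref{poles}(b) gives $\N(U_\alpha)=\lfloor|\alpha|+\frac12\rfloor$.
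\end{proof}

\end{document}
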